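\documentclass[10pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,slashed,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\del{\partial}
\newcommand\dels{\slashed{\partial}}
\newcommand\dd{\mathbf d}
\newcommand\RR{\mathbb R}
\newcommand\vep{\varepsilon}
\newcommand\Kcal{\mathcal K}
\newcommand\Hcal{\mathcal H}
\newcommand\Bcal{\mathcal B}
\newcommand\Ccal{\mathcal C}
\newcommand\Ecal{\mathcal E}
\newcommand\Mcal{\mathcal M}
\newcommand\ls{\lesssim}

\begin{document}
\title{Global solutions of a semi-linear wave-Klein-Gordon system\\ in two space dimensions: the optimal Sobolev regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional system in which a wave equation is driven by a quadratic form of a Klein-Gordon field and its gradient, and the Klein-Gordon equation by a null form of the wave. Y.~Ma proved global existence for compactly supported data which are small in $H^N\times H^{N-1}$, with $N\geq 11$. We prove it for every real $N>2$. This range is exact. If the null form is not zero and the derivative terms in the wave equation are not null, there are smooth compactly supported data, arbitrarily small in $H^2\times H^1$, whose solution blows up in finite time.
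\end{abstract}

\section{Introduction}
\subsection{Objective}
This article determines the Sobolev regularity needed for small data global existence for the system
\begin{equation}\label{main}
\left\{\aligned
&\Box u=F(v):=v\,(A^\alpha\del_\alpha v+Rv)+Q^{\alpha\beta}\del_\alpha v\del_\beta v,\\
&\Box v+v=P^{\alpha\beta}\del_\alpha u\del_\beta u
\endaligned\right.
\end{equation}
in $2+1$ dimensions. Here $\Box=\del_t^2-\Delta$, the coefficients are real constants, and $P$ is null: $P^{\alpha\beta}\xi_\alpha\xi_\beta=0$ whenever $\xi_0^2=\xi_1^2+\xi_2^2$. Equivalently, the second right-hand side is a multiple of $Q_0(u,u)$, where $Q_0(u,U):=\del_tu\,\del_tU-\nabla u\cdot\nabla U$.

Ma \cite{Ma17} proved global existence for \eqref{main} with compactly supported data small in $H^N\times H^{N-1}$, $N\ge 11$. His proof uses the hyperboloidal foliation method, which goes back to Klainerman \cite{Kl} and H\"ormander \cite{Ho} and was developed for coupled systems by LeFloch and Ma \cite{LM}.

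Later work in two dimensions has mainly enlarged the class of nonlinearities or relaxed the support condition. Ma \cite{Ma19} treated a large class of weakly coupled systems, with data in $H^{16}\times H^{15}$. Dong and Wyatt \cite{DW} removed the null condition on $P$ when $F(v)=v^2$, with data in $H^{11}\times H^{10}$. For other couplings, data without compact support were treated by Stingo \cite{St}, by Dong, Ma and Yuan \cite{DMY} and by Cheng \cite{Ch}. The work closest to ours in spirit is that of Ifrim and Stingo \cite{IS}, who obtained almost global existence for quasi-linear systems using only two vector fields. To our knowledge, no result on \eqref{main} is available near the regularity $H^{2+}\times H^{1+}$ of the classical local theory. We show that the threshold for global existence lies exactly there, and that the endpoint fails.

\subsection{Basic notation and statement of the main results}
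We write $r=|x|$, $s=\sqrt{t^2-r^2}$, and denote by $\Hcal_s$ the hyperboloids $s=$ const. The data are
$$(u,\del_tu,v,\del_tv)|_{t=2}=(u_0,u_1,v_0,v_1),\qquad\text{supported in }\{r\le1\}.$$

\begin{theorem}\label{thm1}
Let $P$ be null and let $\nu>2$ be real. There is $\vep_0>0$ such that, if
$$\vep:=\|(u_0,v_0)\|_{H^\nu}+\|(u_1,v_1)\|_{H^{\nu-1}}\le\vep_0,$$
then the solution of \eqref{main} is global, belongs to $C([2,\infty);H^\nu)\cap C^1([2,\infty);H^{\nu-1})$, and satisfies $t|v|+s|\del v|\le C\vep$.
\end{theorem}

\begin{theorem}\label{thm2}
Suppose that the quadratic form $P$ is null and not identically zero, and that $Q$ is not null. For every $\vep>0$ there are $C^\infty$ data supported in the unit disc, with
$$\|(u_0,v_0)\|_{H^2}+\|(u_1,v_1)\|_{H^1}\le\vep,$$
for which the smooth solution of \eqref{main} blows up in finite time.
\end{theorem}

For these systems, therefore, small data global existence in $H^\nu\times H^{\nu-1}$ holds \emph{if and only if} $\nu>2$. When $Q$ is null or $P$ vanishes, Theorem \ref{thm1} still applies, but we do not claim that it is optimal.

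\begin{remark}
In \cite{Ma17} the data are posed on $\Hcal_2\cap\{t>r+1\}$. The local theory turns them into small data on $\{t=5/2\}$. Our proof works from any fixed initial time, for solutions supported in $\{t\geq r+1\}$, so it covers that setting.
\end{remark}

\subsection{Sketch of the proof}
Along an outgoing ray, the amplitudes $a,b$ of a high frequency perturbation of $\del u,\del v$ obey roughly
$$\dot a=(\del v)\,b,\qquad \dot b=\big((\del_t+\del_r)u\big)\,a .$$
With two derivatives on the data, $\del v$ decays only like $t^{-1/2}$ near the light cone. So $a$ may grow like $t^{1/2}$, and this can be compensated only by the full decay $t^{-3/2}$ of $(\del_t+\del_r)u$.

For Theorem \ref{thm1} we allow this growth and measure it with the scaling multiplier (Section \ref{sec3}). The matching decay of $u$ comes from Kirchhoff's formula, in mixed norms which cost little more than one angular derivative (Section \ref{sec4}). The iteration is closed in Section \ref{sec5}.

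For Theorem \ref{thm2} we first prove a stable blow-up criterion (Section \ref{sec6}). Thin Klein-Gordon pulses travelling on a small smooth wave are described by a limit system whose critical norm corresponds to $H^2$ (Section \ref{sec7}). In that system a pulse of size $c$ amplifies all much thinner pulses by a factor at least $1+\kappa c$. The amplifications multiply, while the norms add in square. A cascade of small total norm can thus raise a last pulse to the size at which it blows up. Section \ref{sec8} transfers this to \eqref{main}.

\section{Basic tools}\label{sec2}
\subsection{Notation}
Let $\Kcal=\{t>r+1/2\}$. A function is \emph{admissible} if it is smooth on $\RR^3$ and supported in $\Kcal$. The retarded solution operators $\Box^{-1}$ and $(\Box+1)^{-1}$ preserve this class. We denote by $Z$ any of the fields $\del_\alpha$, $L_a=x^a\del_t+t\del_a$, $\Omega=\del_\theta$, where $\theta$ is the polar angle. They commute with $\Box$ and act on $Q_0$ by the Leibniz rule. We put
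$$p=t+r,\qquad q=t-r,\qquad \dels=r^{-1}\Omega,\qquad S=t\del_t+r\del_r=p\del_p+q\del_q .$$
The quadratic form
$$|\dd U|^2:=2(SU)^2-s^2Q_0(U,U)=2p^2U_p^2+2q^2U_q^2+s^2|\dels U|^2$$
is positive and Lorentz invariant, so that $\big|L_a|\dd U|\big|\le|\dd L_aU|$. Moreover
\begin{equation}\label{Q0}
Q_0(u,U)=2u_pU_q+2u_qU_p-\dels u\,\dels U,\qquad |Q_0(u,U)|\le s^{-2}|\dd u||\dd U|.
\end{equation}
For powers of two $T\ge D\ge1$ let $\Bcal_{T,D}=\{T/2<p\le T,\ D/2<q\le D\}$. These boxes cover $\Kcal$. We fix $0<\delta<1/4$ and define $\ell$ by $1/\ell=1/2-\delta$. Integrals on hypersurfaces are taken with respect to $dx$.

\subsection{The energy estimate}
For a graph $\Sigma=\{t=\zeta(x)\}$ over $\RR^2$ with $|\nabla\zeta|\le1$, the energy flux is
$$E(\Sigma,v)=\int_\Sigma\big((1-|\nabla\zeta|^2)|\del_tv|^2+|\nabla v+\del_tv\nabla\zeta|^2+v^2\big)dx .$$
We set $\|v\|_0=\sup_\Sigma E(\Sigma,v)^{1/2}$ and $\|v\|_k=\sum_{|I|\le k}\|Z^Iv\|_0$. Thus $\|v\|_0$ controls the $L^2$ norm of $v$ on every $\Sigma$. It also controls that of $\del v$ on time slices, of $(s/t)\del v$ on hyperboloids, of $v_p,\dels v$ on the cones $q=$ const, and of $v_q,\dels v$ on the cones $p=$ const.

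\begin{lemma}\label{lemE}
For admissible $v$ and $0\le j\le k$,
$$\|v\|_0\ls\|(\Box+1)v\|_{L^1_tL^2_x},\qquad \|v\|_j\ls\|v\|_0^{1-j/k}\|v\|_k^{j/k}.$$
\end{lemma}
\begin{proof}
The first bound is the energy identity with multiplier $\del_tv$. For $|\sigma|\le1$ the flow $e^{\sigma Z}$ preserves the family of graphs $\Sigma$ and maps $\del_t$ into a compact set of timelike vectors. Hence it is uniformly bounded for $\|\cdot\|_0$. Taylor's formula then gives $\|v\|_j\ls\sigma^{-1}\|v\|_{j-1}+\sigma\|v\|_{j+1}$ for $0<\sigma\le1$. Thus $\|v\|_j^2\ls\|v\|_{j-1}\|v\|_{j+1}$, and the second bound follows.
\end{proof}

\subsection{Sobolev inequalities and bounds on the Klein-Gordon component}
For $z=(t,x)\in\Hcal_s$ let $\Delta_z$ be the part of $\Hcal_s$ over $\{|x'-x|\le t/4\}$. On it, $p$ and $q$ vary by at most a factor $2$ from their values at $z$. If $0\le f_0\le f_1\le f_2$, $|L_af_0|\ls f_1$ and $|L_af_1|\ls f_2$, then
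\begin{equation}\label{KS}
tf_0(z)\ls\|f_1\|_{L^2(\Delta_z)}^{1-\delta}\|f_2\|_{L^2(\Delta_z)}^{\delta}.
\end{equation}
To see this, rescale $\Delta_z$ to the unit disc, where the $L_a$ control the gradient, and use $W^{1,\ell}\subset L^\infty$ and $\|f\|_{L^\ell}\ls\|f\|_{L^2}^{1-2\delta}\|f\|_{H^1}^{2\delta}$. This gives \eqref{KS} with $2\delta$ in place of $\delta$, and $\delta$ is arbitrary.

\begin{lemma}\label{lemKG}
Let $v$ be admissible, $\lambda\ge1$, and $\|v\|_k\le\lambda^k$ for $k\le2$. Let $\phi$ be $v$ or $\del_\alpha v$. Then
\begin{equation}\label{KGinf}
t|v|\ls\lambda^{1+\delta},\qquad s|\phi|\ls(s/t)^\delta\lambda^{1+3\delta}.
\end{equation}
On $\{T/2<p\le T,\ q\le D\}$ with $T\ge8D$, for the measures $dp,dq,d\theta$,
\begin{equation}\label{KGmix}
\|\phi\|_{L^4_qL^2_pL^\infty_\theta}\ls T^{-1/4}\lambda,\quad
\|\phi\|_{L^4_pL^2_qL^\infty_\theta}\ls D^{1/4}T^{-1/2}\lambda,\quad
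\big\||\phi|+|\Omega\phi|\big\|_{L^2_{p,q}L^\ell_\theta}\ls\lambda^{1+\delta}.
\end{equation}
\end{lemma}
\begin{proof}
The bound on $v$ is \eqref{KS}. Let $f_j=\sum_{|I|\le j}|L^I\phi|$ and $\gamma=t/s$. On $\Delta_z$ we have $\|f_2\|_{L^2}\ls\gamma\lambda^2$ and $\|f_1\|_{L^2}\ls\min(\gamma\lambda,\lambda^2)\le\gamma^{1-2\delta}\lambda^{1+2\delta}$, where the bound $\lambda^2$ comes from the mass term. Now \eqref{KS} gives the bound on $\phi$.

In the region of \eqref{KGmix}, $r\sim T$. Put $g=|\phi|+|\Omega\phi|$. Then $g\ls g_1+g_2$, where
$$g_1=\sum_{j\le1}\big(|\del_q\Omega^jv|+|\dels\Omega^jv|+|\Omega^jv|\big),\qquad g_2=\sum_{j\le1}|\del_p\Omega^jv|.$$
The fluxes through the two families of cones give
$$\big\||\phi|+g_1\big\|_{L^\infty_pL^2_{q,\theta}}+\big\||\phi|+g_2\big\|_{L^\infty_qL^2_{p,\theta}}\ls T^{-1/2}\lambda .$$
Hence $\|g\|_{L^2}\ls\lambda$ and $\||\phi|+g_2\|_{L^2}\ls(D/T)^{1/2}\lambda$. Since $\|\phi\|^2_{L^\infty_\theta}\ls\|\phi\|_{L^2_\theta}\|g\|_{L^2_\theta}$, the squares of the first two norms in \eqref{KGmix} are bounded respectively by
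$$\|\phi\|_{L^\infty_qL^2}\|g\|_{L^2}\qquad\text{and}\qquad\|\phi\|_{L^2}\|g_1\|_{L^\infty_pL^2}+\|\phi\|_{L^\infty_pL^2}\|g_2\|_{L^2}.$$
The third bound follows from $\|g\|_{L^\ell_\theta}\ls\|g\|_{L^2_\theta}^{1-\delta}\|g\|_{H^1_\theta}^\delta$.
\end{proof}

\section{The scaling energy of the wave component}\label{sec3}
For a source $f$ define
$$N_{T,D}(f)=\sum_{T'\le T}\ \sum_{D'\le\min(T',D)}\log(2D/D')\,\|sf\|_{L^2(\Bcal_{T',D'})},$$
with dyadic sums and the measure $dtdx$. We use Morawetz's dilation multiplier \cite{Mo}, in a form whose fluxes are positive in two dimensions.

\begin{proposition}\label{propS}
Let $f$ be admissible and $U=\Box^{-1}f$. In $\Bcal_{T,D}$,
\begin{equation}\label{flux}
\sup_c\int_{p=c}\big(DU_q^2+T|\dels U|^2\big)dx+\sup_c\int_{q=c}\big(TU_p^2+D|\dels U|^2\big)dx\ls N_{T,D}(f)^2,
\end{equation}
\begin{equation}\label{Winf}
|U|+|\dd U|\ls T^{-1/2}N_1^{1-\delta}N_2^\delta,\qquad N_j:=\sum_{|I|\le j}N_{2T,2D}(L^If).
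\end{equation}
\end{proposition}
\begin{proof}
The function $\psi=t^{1/2}U$ satisfies $\del^\alpha(t^{-1}\del_\alpha\psi)+\frac34t^{-3}\psi=t^{-1/2}f$. Hence the current
$$J^\alpha=t^{-1}\Big(S\psi\,\del^\alpha\psi-\tfrac12x^\alpha\big(Q_0(\psi,\psi)-\tfrac34t^{-2}\psi^2\big)\Big)$$
has divergence $t^{-1/2}fS\psi$. With $e=|\dels\psi|^2+\frac34t^{-2}\psi^2$, its flux densities through the level sets of $p$, $q$, $s$ are respectively
$$t^{-1}\big(2q\psi_q^2+\tfrac p2e\big),\qquad t^{-1}\big(2p\psi_p^2+\tfrac q2e\big),\qquad \tfrac12t^{-2}\big(|\dd\psi|^2+\tfrac34(s/t)^2\psi^2\big).$$
Let $\Ecal_{T,D}$ be the supremum of the fluxes through the parts of these level sets in $\{p\le T,q\le D\}$. On each box $\Bcal_{T',D'}$ in this set, $\|t^{-1/2}S\psi\|_{L^2}^2\ls T'D'\Ecal_{T,D}$. The divergence theorem gives
$$\Ecal_{T,D}^{1/2}\ls\sum_{T'\le T,\,D'\le D}\|sf\|_{L^2(\Bcal_{T',D'})},\qquad\text{so}\qquad\sum_{D'\le D}\Ecal_{T,D'}^{1/2}\ls N:=N_{T,D}(f).$$

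We claim that $\int U^2dx\ls TN^2$ on each of these level sets within $\Bcal_{T,D}$. If $D>T/8$, this is contained in the fluxes. Otherwise $r\sim T$, and integration in $q$ from $\del\Kcal$ gives $\|\psi\|_{L^2_\theta}\ls\sum_{D'\le D}\Ecal_{T,D'}^{1/2}\ls N$, which implies the claim.

We can now return from $\psi$ to $U$. This yields \eqref{flux} and $\int_{\Hcal_s\cap\Bcal_{T,D}}(U^2+|\dd U|^2)dx\ls TN^2$. Finally \eqref{KS}, with $f_j=\sum_{|I|\le j}(|L^IU|+|\dd L^IU|)$, gives \eqref{Winf}.
\end{proof}

If $|f|\le t^{-2}$, then $\|sf\|_{L^2(\Bcal_{T,D})}\ls DT^{-1/2}$ and $N_{T,D}(f)\ls D^{1/2}$. So we obtain a variant of \cite[Proposition 4.1]{Ma17}:
\begin{equation}\label{st}
|L^If|\le t^{-2}\ \text{ for }|I|\le2\qquad\Longrightarrow\qquad|U|+|\dd U|\ls s/t .
\end{equation}
For rough sources we use the norm $[f]:=\sup_{T,D}T^{-1/2}(T/D)^{\delta/2}\|sf\|_{L^2(\Bcal_{T,D})}$. It satisfies
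\begin{equation}\label{top}
N_{T,D}(f)\ls T^{1/2}(D/T)^{\delta/2}[f],\qquad[\phi_1\phi_2]\ls\lambda_1^{1+3\delta}\|v_2\|_0 .
\end{equation}
In the second bound $\phi_i\in\{v_i,\del_\alpha v_i\}$ and $\|v_1\|_k\le\lambda_1^k$ for $k\le2$. It follows from \eqref{KGinf}.

\section{The null form estimate based on Kirchhoff's formula}\label{sec4}
\begin{proposition}\label{propK}
Let $f,f'$ be admissible, $u=\Box^{-1}f$ and $U=\Box^{-1}f'$. Suppose that one of the following holds for $k\le3$:
\begin{itemize}
\item[(i)] $f$ is supported in $\{t\le4\}$ and $\|f\|_{H^k}\le\Lambda^k$, with $\Lambda\geq1$;
\item[(ii)] $f=\phi_1\phi_2$, where $\phi_i\in\{v_i,\del_\alpha v_i\}$, $\|v_i\|_k\le\lambda_i^k$, $\lambda_i\geq 1$ and $\Lambda=\lambda_1\lambda_2$.
\end{itemize}
Then $\|Q_0(u,U)\|_{L^2(T/2<p\le T)}\ls T^{-1/2}\Lambda^{1+4\delta}[f']$.
\end{proposition}
\begin{proof}
Fix $\Bcal=\Bcal_{T,D}$ and let $N=N_{T,D}(f')$. By \eqref{top} and summation in $D$, it suffices to show
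\begin{equation}\label{box}
\|Q_0(u,U)\|_{L^2(\Bcal)}\ls T^{-1}\log(2T/D)\,\Lambda^{1+4\delta}N .
\end{equation}
With a smooth function of $t/D$ split $f=f^e+f^l$, where $f^e$ is supported in $t\le32D$ and $f^l$ in $t\ge16D$. Split $u=u^e+u^l$ accordingly.

\emph{The early part.} By \eqref{top}, $[L^If^e]\ls\Lambda^{j+3\delta}$ for $|I|\le j$, $j=1,2$. Only boxes with $T'\ls D$ meet the support, so $N_{2T,2D}(L^If^e)\ls D^{1/2}[L^If^e]$. Hence \eqref{Winf} gives $|\dd u^e|\ls(D/T)^{1/2}\Lambda^{1+4\delta}$ on $\Bcal$. By \eqref{flux}, $\|\dd U\|_{L^2(\Bcal)}\ls(TD)^{1/2}N$. So \eqref{box} for $u^e$ follows from \eqref{Q0}.

\emph{The late part.} This occurs only in case (ii). Let $(p,q,\theta)\in\Bcal$, and let $(p',q',\theta+\vartheta)$ be a point of the support of $f^l$ with $p'\le p$ and $q'\le q$. Then $t\ge t'\ge16D$, so $r\sim T$, $r'\sim p'$, and
$$\kappa^2:=\frac{(p-p')(q-q')}{4rr'}\le\frac1{16}.$$
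Kirchhoff's kernel is $(2\pi)^{-1}\big(4rr'(\kappa^2-\sin^2(\vartheta/2))\big)_+^{-1/2}$. The substitution $\sin(\vartheta/2)=\kappa\sin\varphi$ gives
$$w:=\sqrt r\,u^l=\frac1{4\pi}\int_0^p\!\!\int_0^q\sqrt{r'}\,M\,dq'dp',\qquad M=\int_{-\pi/2}^{\pi/2}\frac{f^l(p',q',\theta+\vartheta)}{\cos(\vartheta/2)}\,d\varphi .$$
Put $G=\|f^l\|_{L^\infty_\theta}$ and $H=\||f^l|+|\Omega f^l|\|_{L^\ell_\theta}$. Since $\ell>2$, H\"older's inequality in $\vartheta$ gives
$$|M|\ls G,\qquad|\del_\kappa M|+|\del_\theta M|\ls\kappa^{-1/\ell}H=\kappa^{2\beta-1}H,\qquad\beta:=\tfrac14+\tfrac\delta2 .$$
We also have
$$|\del_p\kappa|\ls\frac\kappa{p-p'},\qquad|\del_q\kappa|\ls\frac\kappa{q-q'},\qquad\kappa^2\ls\frac{D(p-p')}{Tp'},\qquad\kappa^2\ls\frac{q-q'}{p'}.$$
Therefore $|w_p|\ls\mathsf A(p)$ and $|w_q|\ls\mathsf B(q)$, where
$$\aligned
\mathsf A(p)&=\sqrt p\int_0^DG(p,q')\,dq'+(D/T)^\beta\int_0^p\!\!\int_0^Dp'^{\,1/2-\beta}(p-p')^{\beta-1}H\,dq'dp',\\
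\mathsf B(q)&=\int_0^T\sqrt{p'}\,G(p',q)\,dp'+\int_0^T\!\!\int_0^qp'^{\,1/2-\beta}(q-q')^{\beta-1}H\,dq'dp'.
\endaligned$$
These bounds hold for all $q\le D$. As $(r\kappa)^{-1}\ls((p-p')(q-q'))^{-1/2}$, the Cauchy-Schwarz inequality also gives $|\dels w|\ls\sqrt{\mathsf A\mathsf B}$.

On $\{T'/2<p'\le T',\ q'\le D\}$, \eqref{KGmix} and H\"older's inequality give, up to a factor $C\Lambda^{1+\delta}$,
$$\|G\|_{L^2_qL^1_p}\le T'^{-\frac12},\quad\|H\|_{L^{4/3}_qL^1_p}\le T'^{-\frac14},\quad\|G\|_{L^2_pL^1_q}\le D^{\frac12}T'^{-1},\quad\|H\|_{L^{4/3}_pL^1_q}\le D^{\frac14}T'^{-\frac12}.$$
We use Young's inequality $L^{4/3}*L^{4/3}\subset L^2$, with $\|x^{\beta-1}\|_{L^{4/3}(0,D)}\sim D^{\delta/2}$. Each dyadic $T'\in[16D,T]$ contributes $O(1+(D/T')^{\delta/2})$ to $\|\mathsf B\|_{L^2(0,D)}$. It contributes $O((D/T)^{1/2}(D/T')^{\delta/2})$ to the $L^2(T/2,T)$ norm of the second term of $\mathsf A$. For $T'\sim T$ this is Young's inequality again. For $T'\le T/4$, use $p-p'\sim T$ and $\|H\|_{L^1}\ls(D/T')^{1/4}$. Thus
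$$\|\mathsf A\|_{L^2(T/2,T)}\ls(D/T)^{1/2}\Lambda^{1+\delta},\qquad\|\mathsf B\|_{L^2(0,D)}\ls\log(2T/D)\,\Lambda^{1+\delta}.$$
By \eqref{Q0},
$$|Q_0(w,U)|\ls\mathsf A(p)\big(|U_q|+(T/D)^{1/2}|\dels U|\big)+\mathsf B(q)\big(|U_p|+(D/T)^{1/2}|\dels U|\big).$$
By \eqref{flux}, the $L^2(\Bcal)$ norm of this is $\ls(D^{-1/2}\|\mathsf A\|_{L^2}+T^{-1/2}\|\mathsf B\|_{L^2})N$. So $r^{-1/2}Q_0(w,U)$ satisfies \eqref{box}. The remaining term $wQ_0(r^{-1/2},U)$ is treated like the early part, since $|w|\,|\dd r^{-1/2}|\ls(D/T)^{1/2}\|\mathsf B\|_{L^2}$.
\end{proof}

\section{The iteration and the proof of Theorem \ref{thm1}}\label{sec5}
\subsection{Initialization}
Suppose first that the data are smooth. By the local theory, the solution exists on $[2,3]\times\RR^2$ and its space-time $H^\nu$ norm there is $O(\vep)$. Multiply it by a function of $t$ equal to $0$ near $t\le2$ and to $1$ near $t\ge3$. It then remains to solve globally
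\begin{equation}\label{ret}
u=\Box^{-1}\big(f+F(v)\big),\qquad v=(\Box+1)^{-1}\big(g+c_PQ_0(u,u)\big),
\end{equation}
where $c_P$ is a constant and $f,g$ are smooth, supported in $\{r+1\le t\le3\}$, and $O(\vep)$ in $H^{\nu-1}(\RR^3)$.

Fix $1<a_0<a_1<\nu-1$, then $\delta$ with $1+4\delta\le a_0$, and an integer $K\ge\nu+10$. An \emph{atom of scale} $\lambda\ge1$ is an admissible $v$ with $\|v\|_k\le\lambda^k$ for $k\le K$. For $0\le a\le K$ put $\|v\|_{(a)}=\inf\sum|c_i|\lambda_i^a$, the infimum being over finite decompositions $v=\sum c_iv_i$ into atoms. By Lemma \ref{lemE},
\begin{equation}\label{int}
\|v\|_{(a)}\ls\|v\|_0^{1-a/K}\|v\|_K^{a/K}.
\end{equation}
A \emph{source atom} is an admissible $f_i$ supported in $\{t\le4\}$ with $\|f_i\|_{H^k}\le\lambda_i^k$ for $k\le K$. A Littlewood-Paley decomposition, multiplied by a fixed cut-off, writes $f$ as a finite sum $\sum c_if_i$ with $\sum|c_i|\lambda_i^{a_1}\ls\vep$. (The tail of the series is an arbitrarily small multiple of one atom of scale $1$.) The same holds for $g$, so $\|(\Box+1)^{-1}g\|_{(a_1)}\ls\vep$.

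\subsection{Interaction of atoms}
Let $\chi_T(t)=\chi(t/T)$, $T=1,2,4,\dots$, be a partition of unity on $t\ge1/2$, with $\chi_T$ supported in $[T/4,T]$. We write $F(\cdot,\cdot)$ for the polarization of $F$.

\begin{lemma}\label{lemA}
Let $G=Q_0(\Box^{-1}f',\Box^{-1}f'')$, where each of $f',f''$ is a source atom or is $F(v_i,v_j)$ with atoms $v_i,v_j$. Let $\lambda$ be the largest of the scales involved and $\Pi$ the product of the others. Then, for a fixed $\eta>0$, the function $V=(\Box+1)^{-1}(\chi_TG)$ satisfies
$$\|V\|_{(a_1)}\ls\Pi^{a_0}\lambda^{a_1},\qquad\|V\|_{(a_0)}\ls T^{-2\eta}\Pi^{a_0}\lambda^{a_1}.$$
\end{lemma}
\begin{proof}
Apply $k\le K$ fields $Z$ to $\chi_TG$, and consider a term in which $k_i$ of them fall on the $i$-th atom. We select one atom $j$. If all $k_i\le1$, it is the one of largest scale. Otherwise it is one with the largest $k_j$. In both cases $k_i+3\le K$ for $i\neq j$.

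Use Proposition \ref{propK} with the source containing the atom $j$ in the norm $[\,\cdot\,]$, and with this atom in the role of $v_2$ in \eqref{top}. (For a source atom, use $[f]\ls\|f\|_{L^2}$.) The $L^1_tL^2_x$ norm of the term is then at most
$$C\lambda_j^{k_j}\prod_{i\ne j}\lambda_i^{k_i+1+4\delta}\ls\Pi^{1+4\delta}\lambda^k,$$
because either $\lambda_j=\lambda$ or $k_j\ge2\ge1+4\delta$. Thus $V$ is $O(\Pi^{a_0})$ times an atom of scale $\lambda$. This proves the first bound, and the second when $\lambda^{a_1-a_0}\ge T^{2\eta}$.

For smaller $\lambda$ we use the substitution $V\mapsto V-\chi_TG$, as in \cite{Ka,Ma17}. In this paragraph the constants may contain a fixed power of $\lambda$. By \eqref{KGinf}, $|Z^If'|+|Z^If''|\ls t^{-2}$ for $|I|\le5$. By \eqref{st}, both waves $u$ satisfy $|Z^Iu|+|\dd Z^Iu|\ls s/t$ for $|I|\le3$. The identity $s^2\Box=S^2+S-L_1^2-L_2^2+\Omega^2$ then gives $|\dd SZ^Iu|\ls s/t$ for $|I|\le1$. Since $q|\del\phi|\ls|S\phi|+\sum|L_a\phi|$ for any $\phi$, \eqref{Q0} yields
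$$|G|\ls t^{-2},\qquad|\del G|+|\del^2G|\ls q^{-1}t^{-2}.$$
From $V=\chi_TG-(\Box+1)^{-1}\Box(\chi_TG)$ we get $\|V\|_0\ls T^{-1/2}$.

By \eqref{int}, $\|V\|_{(a_0)}\ls\lambda^CT^{-c}$ with $C,c>0$ independent of $\eta$. If $\eta$ is small, this is $O(T^{-2\eta})$ when $\lambda^{a_1-a_0}\le T^{2\eta}$.
\end{proof}

\subsection{Conclusion of the iteration}
Consider the functions $v=\sum_Tv_T$, where $v_T$ is admissible, vanishes for $t\le T/4$, and
\begin{equation}\label{boot}
\|v_T\|_{(a_1)}\le C_1\vep T^\eta,\qquad\|v_T\|_{(a_0)}\le C_1\vep T^{-\eta}.
\end{equation}
Given such a $v$, define $u$ and then a new function $v^+$ by \eqref{ret}. We take $v_T^+=c_P(\Box+1)^{-1}(\chi_TQ_0(u,u))$, and add $(\Box+1)^{-1}g$ to $v_1^+$. By causality, $v_T^+$ depends only on $\sum_{T'\le4T}v_{T'}$. The norms $\|\cdot\|_{(a_1)}$ and $\|\cdot\|_{(a_0)}$ of this sum are $O(C_1\vep T^\eta)$ and $O(C_1\vep)$.

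These two norms can be realized, up to a constant, by a single decomposition, after a harmless adjustment. Indeed, we may read \eqref{boot} as requiring one decomposition of $v_T$ which satisfies both bounds. Lemma \ref{lemA} holds in this sense. In its first case $V$ is a multiple of one atom. In its second case, \eqref{int} represents $V$ as a multiple of one atom and gives the bound $\lambda^CT^{-c}$ for $a_1$ as well as for $a_0$.

Expanding in atoms and using Lemma \ref{lemA}, we see that the nonlinear part of $v_T^+$ satisfies \eqref{boot} with $C(C_1\vep)^2$ in place of $C_1\vep$. So \eqref{boot} is preserved if $C_1$ is large and $\vep$ is small.

The iterates starting from $v=0$ therefore have $(v,\del_tv)$ bounded in $H^{1+a_0}\times H^{a_0}$, uniformly in time. As $H^{a_0}$ is an algebra, the same holds for $u$ on bounded time intervals. In particular the first derivatives are bounded there. By the energy estimate the iterates converge on each bounded interval, and the limit is a global solution. It is smooth, by persistence of regularity.

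By \eqref{KGinf}, $t|v|+s|\del v|\ls\vep$. All these bounds depend only on $\vep$. They pass to $H^\nu\times H^{\nu-1}$ data by approximation, and a solution with bounded first derivatives continues in $H^\nu\times H^{\nu-1}$. This proves Theorem \ref{thm1}. \qed

\medskip
Taking $\nu$ and $a_0$ large and using \eqref{st}, we also obtain the following. Fix $k$ and a smooth set of data, and multiply the data by a small $\epsilon$. If $u_{\rm lin}$ is the free wave with the data of $u$, then
\begin{equation}\label{smooth}
|Z^Iv|\ls\epsilon/t,\quad|Z^Iu|\ls\epsilon s/t\quad(|I|\le k),\qquad|u-u_{\rm lin}|\ls\epsilon^2s/t .
\end{equation}

\section{A stable blow-up criterion}\label{sec6}
From now on the letters $a,b,\beta,\eta,\kappa,N$ have new meanings. Consider, with $0<\mu\le1$,
\begin{equation}\label{ref}
\left\{\aligned
&\Box U=(\del_tV-\del_1V)^2+\mathcal P(t,x;V,\del V),\\
&\Box V=\del_tU-\del_1U+\mu Q_0(U,U)+\mathcal L(t,x;V,\del U).
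\endaligned\right.
\end{equation}
Here $\mathcal P$ is a polynomial of degree at most two without constant term, and $\mathcal L$ is a linear form. Their coefficients are smooth in $(t,x)$. If $\mu,\mathcal P,\mathcal L$ all vanish, then $(6t^{-2},-6t^{-1})$ is a solution. Put
$$\Ccal=[-2,R_0]\times\{|x|\le R_0\},\qquad\Ccal^-=\Ccal\cap\{t\le-1/2\}.$$

\begin{proposition}\label{propB}
There are $R_0,k_0,\eta_0$, independent of $\mu$, such that \eqref{ref} has no smooth solution on $\Ccal$ for which
\begin{itemize}
\item[(a)] the coefficients of $\mathcal P,\mathcal L$ have $C^{k_0}(\Ccal)$ norms less than $\eta_0$, and
\item[(b)] $\|(U,V)-(6t^{-2},-6t^{-1})\|_{C^{k_0+1}(\Ccal^-)}<\eta_0$.
\end{itemize}
\end{proposition}

Stability of ODE-type blow-up is known for other wave equations; see for instance \cite{Sp,KL}. We use $V$ as a time function. Following a scheme of Rodnianski and Speck \cite{RS}, we combine ODE bounds at low order with growing energies at high order.

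\begin{proof}
Suppose that such a solution exists. Write $\del U=a(1,\omega')$, $\del V=b(1,\omega)$, and put
$$\Psi=(\log a,\log b,\omega,\omega'),\quad\sigma=\log(V/6)+\mu^{1/3}(V-6),\quad\varrho=\frac{d\sigma}{dV}=\frac1V+\mu^{1/3},\quad N=\frac1{b\varrho}.$$
We use the coordinates $(\sigma,x)$, and denote by $\bar\del_j,\bar\nabla$ the derivatives at fixed $\sigma$. Then $\del_\sigma t=N$ and $\bar\del_jt=-\omega_j$.

Let $B_\sigma$ be the disc of radius $1+C_2e^{-4\eta\sigma}$, with $\eta,C_2$ fixed below. As bootstrap assumption on $[0,\sigma_1]$, suppose that the level sets of $\sigma$ issuing from the one near $t=-1$ are graphs over $B_\sigma$ in $\Ccal$, that $a,b>0$ on them, and that
\begin{equation}\label{B1}
\frac{a\varrho}{b}\del_\sigma\log a,\quad\frac{b^2\varrho}{a+\mu a^2}\del_\sigma\log b\ \in\ [\tfrac12,2],
\end{equation}
\begin{equation}\label{B2}
|\omega|+|\omega'|\le\epsilon_1^{1/2},\qquad|\bar\nabla\Psi|\le\epsilon_1e^{\eta\sigma}.
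\end{equation}
The constants are chosen in the order $\eta,C_2,R_0,k_0,\epsilon_1,\eta_0$. By (b), the assumption holds for small $\sigma_1$, provided that $\mu$ is small. This is automatic: by (a), (b) and the second equation, $\mu=O(\eta_0)$.

\emph{Step 1: the ODE bounds.} By \eqref{B1}, $da/dV\sim b$ and $d(b^3)/da\sim a+\mu a^2$. Initially $a,b,V\sim1$. Hence $b^3\sim a^2+\mu a^3$ and $\min(a,1/\mu)^{1/3}\ls V\ls a^{1/3}$. So $\varrho\sim b/a$, and both $b/(a\varrho)$ and $(a+\mu a^2)/(b^2\varrho)$ are $\sim1$. Thus $a$ grows exponentially, and for a universal $\eta>0$,
$$N+V/a+V/b+1/b\ls a^{-1/3}\ls e^{-4\eta\sigma}.$$
In particular $t$ stays bounded. For $R_0$ large, the graphs remain in the interior of $\Ccal$.

\emph{Step 2: the equations.} The vector $\xi=\del U$ satisfies $\del_t\xi-M^j\del_j\xi=(\Box U,0,0)$, with constant symmetric matrices $M^j$. In the new coordinates this reads
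$$(I-\omega_jM^j)\del_\sigma\xi-NM^j\bar\del_j\xi=N(\Box U,0,0),$$
and similarly for $\del V$. Consequently
\begin{equation}\label{Psi}
\del_\sigma\Psi=N\mathcal A^j(\omega,\omega')\bar\del_j\Psi+\big(X,Y,0,X(\omega-\omega')\big),\qquad X=\frac{bf_1}{a\varrho},\quad Y=\frac{af_2+\mu a^2f_3}{b^2\varrho}.
\end{equation}
This system has a positive symmetrizer depending smoothly on $(\omega,\omega')$. The $f_i$ are functions of $(\Psi,t,x,\sigma)$, equal to $1+O(|\omega|+|\omega'|+\eta_0)$. Their derivatives in $(\Psi,t,x)$ up to order $k_0$ are bounded. Those involving $\log a$, $\log b$, $t$ or $x$ are $O(\eta_0)$. The propagation speeds are $O(N)$, so for large $C_2$ the lateral boundary terms in the energy estimates have the good sign.

The first term on the right of \eqref{Psi} is $O(\epsilon_1e^{-3\eta\sigma})$. As $X\sim1$, we get $|\omega|+|\omega'|\ls\epsilon_1$, and \eqref{B1} is improved.

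\emph{Step 3: the energies.} Let $e_0=\eta_0$. For $j\geq1$ let $e_j=\eta_0+\|\bar\nabla\Psi\|_{H^{j-1}(B_\sigma)}$, the norm being defined with the symmetrizer. Differentiate \eqref{Psi} up to $j\le k_0$ times.

The terms linear in the highest derivatives of $\Psi$, and the derivatives of the symmetrizer, contribute $C_*e_j$ with $C_*$ independent of $j$. By the Gagliardo-Nirenberg inequality, a product of $l$ derivatives of $\Psi$ of total order $i$ has $L^2$ norm $\ls e^{(l-1)\eta\sigma}e_{i-l+1}$. In the remaining products $l\ge2$, and either $i\le j$, or $i\le j+1$ and there is a factor $N$. Terms in which $t$ or $x$ is differentiated carry a factor $\eta_0$, and are estimated in the same way using $\bar\nabla t=-\omega$. Thus
$$e_j'\le(C_*+C_je^{-2\eta\sigma})e_j+C_j\sum_{i<j}e^{(j-i)\eta\sigma}e_i .$$
By induction, $e_j\le C_j'\eta_0e^{(C_*+j\eta)\sigma}$. Choose $k_0$ with $C_*+k_0\eta\le2\eta(k_0-2)$. Interpolation with \eqref{B2} gives, for $\eta_0$ small,
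$$\|\bar\nabla^2\Psi\|_{L^\infty}\le C\|\bar\nabla\Psi\|_{L^\infty}^{1-1/(k_0-2)}e_{k_0}^{1/(k_0-2)}\le\epsilon_1^2e^{3\eta\sigma}.$$

\emph{Step 4: the gradient.} Apply one derivative $\bar\del$ to \eqref{Psi}. The principal part contributes $O(\epsilon_1^2e^{-\eta\sigma})$, so $|\bar\del\omega|\ls\epsilon_1^2$. Next, $\del_\sigma\bar\del\omega'=-X\bar\del\omega'+O(\epsilon_1^2e^{\eta\sigma})$, so $|\bar\del\omega'|\ls\epsilon_1^2e^{\eta\sigma}$. Finally, $y_1=\bar\del\log a$ and $y_2=\bar\del\log b$ satisfy
$$\del_\sigma y_1=X(y_2-y_1)+O(\epsilon_1^2e^{\eta\sigma}),\qquad\del_\sigma y_2=Y(\vartheta y_1-2y_2)+O(\epsilon_1^2e^{\eta\sigma}),\qquad1\le\vartheta\le2 .$$
The homogeneous system does not increase $\max(|y_1|,|y_2|)$. Hence $|\bar\nabla\Psi|\ls\epsilon_1^2e^{\eta\sigma}$, which improves \eqref{B2}.

Since $b\gtrsim1$, the implicit function theorem continues the graphs, and the bootstrap assumption holds for all $\sigma_1$. So $V$ is unbounded on the compact set $\Ccal$, a contradiction.
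\end{proof}

\section{The limit system}\label{sec7}
In the variables $(\tau,\rho,y)$, with $\Box=\del_\tau\del_\rho-\del_y^2$, we study
\begin{equation}\label{M}
\Box U=(\del_\rho V)^2,\qquad\Box V+V=\tau^{-3/2}\del_\rho U,\qquad(U,V)|_{\tau=0}=(0,\Phi).
\end{equation}
A \emph{datum} is a function $\Phi(\rho,y)\in C_c^\infty(\RR\times(-\frac12,\frac12))$. A \emph{strip} is a set $\{0\le\tau<\tau_1,\ \rho\le\rho_1\}$, with $\tau_1\le\infty$. Solutions are required to vanish outside the causal future of the datum. In a strip they therefore vanish for $\rho\le-\rho_0$ and for $|y|\ge C\sqrt{1+\tau}$. The system is invariant under the \emph{boosts}
$$U\mapsto hU(h\tau,\rho/h,y),\qquad V\mapsto h^{3/2}V(h\tau,\rho/h,y),$$
which we denote by $(\cdot)_h$. They preserve $\|\del_\rho^2\Phi\|_{L^2}$.

\subsection{Energy estimate and stability}
The fields $\Gamma\in\{\del_\rho,\ \del_y,\ 2\tau\del_y+y\del_\rho,\ \tau\del_\tau-\rho\del_\rho\}$ commute with $\Box$ and are tangent to $\{\tau=0\}$. Their commutators with $\del_\rho$ and with $\tau^{-3/2}\del_\rho$ are constant multiples of these operators. On a strip put
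$$|f|_k(\tau)=\sum_{|I|\le k}\|\Gamma^If(\tau)\|_{L^2},\qquad\langle f\rangle_k=\sum_{|I|\le k}\int_0^{\tau_1}\|\Gamma^If(\tau)\|_{L^\infty}\frac{d\tau}{\sqrt\tau},$$
$$\Ecal_k(U,V)=\sup_\tau\big(\tau^{-1/2}|\del_\rho U|_k+|\del_\rho V|_k\big)+\langle\del_\rho V\rangle_{k-3}.$$
A pair $(U,V)$ is \emph{regular} if its $\Gamma$-derivatives are continuous up to $\tau=0$ and all the $\Ecal_k$ are finite.

If $\Box U=r_1$ and $\Box V+V=\tau^{-3/2}\del_\rho U+r_2$, with initial values $(0,\Phi)$, then
\begin{equation}\label{lin}
|\del_\rho U|_k(\tau)\ls\int_0^\tau|r_1|_k,\qquad\Ecal_k(U,V)\ls\|\Phi\|_{H^{k+1}}+\int_0^{\tau_1}\big(\tau^{-1/2}|r_1|_k+|r_2|_k\big)d\tau,
\end{equation}
with constants independent of $\tau_1$. Indeed, the multiplier $\del_\rho$ gives the first bound, and hence $\int\tau^{-3/2}|\del_\rho U|_k\ls\int\tau^{-1/2}|r_1|_k$. For $V$, the same multiplier controls $\sup|\del_\rho V|_k$. Through the mass term in the flux across $\rho=$ const, it also controls $\int|V|_k^2d\tau$. On the support, $\sqrt{1+\tau}\,\del_y$ is a bounded combination of the $\Gamma$. So $\|f\|_{L^\infty}\ls(1+\tau)^{-1/4}|f|_2$, and the bound on $\langle\del_\rho V\rangle_{k-3}$ follows.

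\begin{lemma}\label{lemSt}
Add a term $2\pi\del_\rho V$ to the right-hand side of the first equation of \eqref{M}, where $\pi$ is a function with all $\langle\pi\rangle_j$ finite. Let a regular pair $(U_0,V_0)$ solve this problem on a strip, up to errors $r_1,r_2$ in the equations. Suppose that $k\ge6$ and
$$\langle\pi\rangle_k+\langle\del_\rho V_0\rangle_k\le C_0,\qquad\int\big(\tau^{-1/2}|r_1|_k+|r_2|_k\big)d\tau\le\vep.$$
If $\vep$ is small in terms of $C_0,k,\rho_0,\rho_1$, then the exact solution exists and is regular on the strip, and $\Ecal_k(U-U_0,V-V_0)\ls\vep$.
\end{lemma}
\begin{proof}
Let $w=\del_\rho(V-V_0)$. The difference of the two pairs solves the linear problem, with first source $2(\pi+\del_\rho V_0)w+w^2-r_1$. In $\Gamma^I(w^2)$ one factor has at most $[k/2]\le k-3$ derivatives. So \eqref{lin} gives local existence and uniqueness by iteration. With Gronwall's lemma it gives $\Ecal_k\ls\vep$ for as long as $\langle w\rangle_{k-3}\le1$, hence on the whole strip. For $j>k$ we have $[j/2]\le j-4$, so the same argument shows that $\Ecal_j(U,V)$ is finite if $\Ecal_{j-1}(U,V)$ is.
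\end{proof}

\subsection{Amplification}
Call a regular solution \emph{global} if its strip has $\tau_1=\infty$ and $\rho_1>0$. For such a solution, define $n(\tau,y)$ and $m(\tau,y)$ by
$$\del_\tau n=2\del_\rho V(\tau,0,y)\,m,\qquad\del_\tau m=\tau^{-3/2}n,\qquad(n,m)|_{\tau=0}=(0,1).$$
Equivalently,
\begin{equation}\label{Vol}
m(\tau,y)=1+4\int_0^\tau(\sigma^{-1/2}-\tau^{-1/2})\,\del_\rho V(\sigma,0,y)\,m(\sigma,y)\,d\sigma .
\end{equation}
As the $\langle\del_\rho V\rangle_k$ are finite, $m$ converges as $\tau\to\infty$ to a smooth function $\Mcal(y)$, and $\tau^{-1/2}n\to0$. We call $\Mcal$ the \emph{amplification}. It is invariant under boosts. We use it only for $|y|\le1/2$.

\begin{lemma}\label{lemAmp}
Let $\Phi_*=c\psi_1(\rho)\psi_2(y)$, where $\psi_1\in C_c^\infty(-1,-\frac12)$ and $\psi_2\in C_c^\infty(-\frac12,\frac12)$ are nonnegative and nonzero. There is $\kappa>0$ such that, for all small $c>0$, the solution is global on $\{\rho\le1\}$ and its amplification satisfies $\Mcal_*\ge1+2\kappa c$.
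\end{lemma}
\begin{proof}
Let $W$ be the free Klein-Gordon solution with datum $\psi_1\psi_2$. Lemma \ref{lemSt} applies to $(0,cW)$ with $\vep=O(c^2)$. By \eqref{Vol},
$$\Mcal_*=1+4c\int_0^\infty\tau^{-1/2}\del_\rho W(\tau,0,y)\,d\tau+O(c^2).$$
By Riemann's formula, the Fourier transform in $y$ of $\del_\rho W(\tau,0,y)$ is
$$\hat\psi_2(\xi)\int\psi_1''(\rho)\,J_0\Big(2\sqrt{(1+\xi^2)\tau|\rho|}\Big)d\rho .$$
The integral $\int_0^\infty J_0=1$ has bounded partial integrals. Hence
$$\int_0^\infty\tau^{-1/2}\del_\rho W(\tau,0,y)\,d\tau=\frac34\int|\rho|^{-5/2}\psi_1\,d\rho\cdot(1-\del_y^2)^{-1/2}\psi_2(y).$$
This is strictly positive, because the Bessel potential has a positive kernel.
\end{proof}

\begin{lemma}\label{lemSup}
Let $(\bar U,\bar V)$ be global, with datum $\bar\Phi$ and amplification $\bar\Mcal>0$. Let $(U_*,V_*)$ be a regular solution on a strip, with datum $\Phi$. For small $h$, the solution with datum $\bar\Phi+(\Phi/\bar\Mcal)_h$ is regular on the boosted strip. It has the form $(\bar U,\bar V)+(U,V)_h$, and as $h\to0$:
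\begin{itemize}
\item[(i)] $(U,V)\to(U_*,V_*)$ and $\pi:=h^{-1/2}(\del_\rho\bar V)(\tau/h,h\rho,y)\to0$, in $C^\infty$ on compact subsets of the strip on which $\tau>0$;
\item[(ii)] if $(U_*,V_*)$ is global with amplification $\Mcal_*$, the new amplification tends to $\bar\Mcal\Mcal_*$ uniformly.
\end{itemize}
\end{lemma}
\begin{proof}
The pair $(U,V)$ must solve the problem of Lemma \ref{lemSt}, with this $\pi$ and with datum $\Phi/\bar\Mcal$. The change of variables multiplies each $\Gamma$ by $h$ or $1$. So the measures $\|\Gamma^I\pi\|_{L^\infty}\tau^{-1/2}d\tau$ have bounded mass and concentrate at $\tau=0$. As $\tau\del_\tau$ is a bounded combination of the $\Gamma$, the functions $\tau^{1/2}\Gamma^I\pi$ are bounded and tend to $0$ uniformly away from $\tau=0$.

Let $\bar n,\bar m$ be associated with $\bar V$, and put
$$n=h^{1/2}\bar n(\tau/h,y)/\bar\Mcal,\qquad m=\bar m(\tau/h,y)/\bar\Mcal .$$
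Then $\del_\tau n=2\pi_0m$ and $\del_\tau m=\tau^{-3/2}n$, where $\pi_0=\pi|_{\rho=0}$. The functions $\tau^{-1/2}n$ and $m-1$, with all their $\tau\del_\tau$ and $\del_y$ derivatives, are bounded and tend to $0$ for each $\tau>0$. With a compactly supported $\chi(\tau)$ equal to $1$ near $0$, set
$$U_0=U_*+\chi n\Phi,\qquad V_0=V_*+\chi(m-1)\Phi .$$
This pair has the right datum, and its errors are
$$\aligned
r_1={}&2(\pi_0-\pi)\chi m\,\del_\rho\Phi-2\pi\,\del_\rho(V_*-\chi\Phi)\\
&+\chi'n\,\del_\rho\Phi-\chi\del_y^2(n\Phi)+(\del_\rho V_*)^2-(\del_\rho V_0)^2,\\
r_2={}&\chi'(m-1)\del_\rho\Phi+\chi(1-\del_y^2)\big((m-1)\Phi\big).
\endaligned$$
We measure them in the norm of Lemma \ref{lemSt}. The first term is $O(h)$. The second tends to $0$, because $|\del_\rho(V_*-\chi\Phi)|_k$ is bounded and vanishes as $\tau\to0$. The others tend to $0$ by dominated convergence. Lemma \ref{lemSt} now gives existence, assertion (i), and $\langle\del_\rho(V-V_*)\rangle_0\to0$.

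For (ii), consider \eqref{Vol} with $\pi+\del_\rho V$ in place of $\del_\rho V$. Insert $\bar m(\tau/h,y)m_*(\tau,y)$ in its right-hand side. The result is $\bar m(\tau/h,y)+\bar\Mcal(m_*-1)+o(1)$. This differs from the inserted function by $(\bar\Mcal-\bar m(\tau/h,y))(m_*-1)+o(1)$, which tends to $0$ uniformly. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{A large datum which approaches blow-up}
A \emph{zoom}, with parameters $0<l,\tau_0<1$, is the change of variables
$$\tau=\tau_0\Big(1+l\,\frac{t+x^1}2\Big),\quad\rho=1+l\,\frac{t-x^1}2,\quad y=l\sqrt{\tau_0}\,x^2,\qquad(U,V)\mapsto(l^2U,\ l\sqrt{\tau_0}\,V).$$
It turns \eqref{M} into \eqref{ref} with $\mu=0$, $\mathcal P=0$, and coefficients of $\mathcal L$ which are $O(l)$ in $C^{k_0}(\Ccal)$.

\begin{lemma}\label{lemODE}
There are a datum $\Phi_\infty$ and a zoom with the following properties. The solution of \eqref{M} is regular on finitely many strips whose interiors cover the image of $\Ccal^-$. Conditions (a) and (b) of Proposition \ref{propB} hold.
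\end{lemma}
\begin{proof}
Let $\mathbf a'=\mathbf b^2$, $\mathbf b'=\tau^{-3/2}\mathbf a$, $(\mathbf a,\mathbf b)(0)=(0,1)$. These functions are increasing and smooth in $\sqrt\tau$, and $\mathbf b\ge2\sqrt\tau$. On $[\sigma,2\sigma]$, $\mathbf b$ dominates the solution of $b''=(2\sigma)^{-3/2}b^2$ with $b(\sigma)=2\sqrt\sigma$, $b'(\sigma)=0$. That solution has lifespan $C\sqrt\sigma$, which is less than $\sigma$ for large $\sigma$. So $\mathbf a$ and $\mathbf b$ both blow up at a finite time $\tau_*$. By l'H\^opital's rule $\mathbf b^3/\mathbf a^2\to\frac32\tau_*^{-3/2}$, and then
\begin{equation}\label{asy}
(\tau_*-\tau)^3\mathbf a\to12\tau_*^3,\qquad(\tau_*-\tau)^2\mathbf b\to6\tau_*^{3/2}.
\end{equation}
By the differential equations, these asymptotics may be differentiated any number of times.

Let $\varphi$ be smooth and nondecreasing, equal to $0$ for $\rho\le0$ and to $\sqrt\rho$ for $\rho\ge1/2$. Let $\psi\in C_c^\infty(-\frac12,\frac12)$ take values in $[0,1]$ and equal $1$ near $0$. Choose a datum $\Phi_\infty$ with $\del_\rho\Phi_\infty=b_0:=(\tau_*/\tau_0)^{1/2}\varphi(\rho)\psi(y)$ for $\rho\le2$, and put
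$$U_0=\int_0^\rho\mathbf a(b_0^2\tau)\,d\rho',\qquad V_0=\int_0^\rho b_0\,\mathbf b(b_0^2\tau)\,d\rho'.$$
For small $l$, the image of $\Ccal^-$ lies in $\{\tau\rho<\tau_0\}$, and the zoom of $(U_0,V_0)$ there does not depend on $\tau_0$. By \eqref{asy} and dominated convergence, it tends to $(6t^{-2},-6t^{-1})$ in $C^{k_0+1}(\Ccal^-)$ as $l\to0$. Fix $l$ so that (a) holds and $(U_0,V_0)$ satisfies (b).

Cover the image of $\Ccal^-$ by the interiors of finitely many strips $\{\tau<\sigma_1\tau_0,\ \rho\le\rho_1\}$, with $1/2\le\rho_1\le2$ and $\sigma_1\rho_1<1$. On each of them $\langle\del_\rho V_0\rangle_k=O(1)$ as $\tau_0\to0$. The errors are $r_1=-\del_y^2U_0=O(1)$ and $r_2=(1-\del_y^2)V_0=O(\tau_0^{-1/2})$, with all their $\Gamma$-derivatives. So Lemma \ref{lemSt} applies with $\vep=O(\tau_0^{1/2})$, and it suffices to take $\tau_0$ small.
\end{proof}

\subsection{The cascade}
\begin{proposition}\label{propC}
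For every $\vep_1>0$ there are data $\Phi^{(1)},\Phi^{(2)}$ with $\|\del_\rho^2\Phi^{(i)}\|_{L^2}\le\vep_1$, and a boost followed by a zoom, with the following properties.
\begin{itemize}
\item The first solution is regular on a strip whose interior contains the image of $\Ccal$.
\item The second is regular on finitely many strips whose interiors cover the image of $\Ccal^-$.
\item Their difference solves a system \eqref{ref} with $\mu=0$, and (a) and (b) hold.
\end{itemize}
\end{proposition}
\begin{proof}
Start from the zero solution, for which $\Mcal_0=1$. Apply Lemma \ref{lemSup} repeatedly with the datum $\Phi_*$ of Lemma \ref{lemAmp}, choosing each $h_{j+1}\le h_j/2$ small enough. After $J$ steps we have a global solution with datum
$$\Phi^{(1)}=\sum_{j<J}(\Phi_*/\Mcal_j)_{h_j},\qquad\Mcal_j\ge(1+\kappa c)^j\quad(j\le J).$$
The summands have disjoint supports. Hence, uniformly in $J$,
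$$\|\del_\rho^2\Phi^{(1)}\|_{L^2}^2\ls\sum_jc^2(1+\kappa c)^{-2j}\ls c .$$
Let $\Phi^{(2)}=\Phi^{(1)}+(\Phi_\infty/\Mcal_J)_h$. The norm of the added term is $O((1+\kappa c)^{-J})$. Choose $c$ small, then $J$ large. For small $h$, the remaining assertions follow from Lemma \ref{lemODE} and Lemma \ref{lemSup}(i).
\end{proof}

\section{Return to the full system and conclusion}\label{sec8}
\subsection{The background}
Put $x^\pm=(t-2\pm x^1)/2$, $y=x^2$, $\del_\pm=\del_t\pm\del_1$ and $\sigma=x^++1$. Then $\Box=\del_+\del_--\del_y^2$. Assume the hypotheses of Theorem \ref{thm2}. After a rotation, and after multiplying $u$ and $v$ by constants, we may suppose that $c_P=1$ and
$$F(v)=(\del_-v)^2+\text{terms containing a factor }\del_+v,\ \del_yv\text{ or }v .$$

Fix $k=k_0+6$. Let $(\bar u,\bar v)$ be the global solution with data $(0,-\epsilon\psi,0,0)$, where $\psi\ge0$ is a nonzero smooth function supported in $\{r<1,\ x^1>0\}$. We take $\epsilon$ so small that \eqref{smooth} holds to order $2k+10$. In a region $\{t\geq2,\ |x^-|\le1/4,\ |y|\le C\}$ we have $\sigma\sim t$ and $q\ls1$, and $\sigma\del_+$ is a bounded combination of the $Z$. So there
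\begin{equation}\label{bg1}
\bar u=O(\epsilon t^{-1/2}),\qquad\bar v=O(\epsilon t^{-1}),
\end{equation}
and the same holds for their derivatives with respect to $\sigma\del_+$ and $\del_\alpha$.

For $w=\sqrt r\,\bar u$, bounded $q$ and large $t$,
$$4w_{pq}=\sqrt r\,F(\bar v)+r^{-2}(\Omega^2+\tfrac14)w=O(t^{-3/2}).$$
Integration in $q$ gives $w_p=O(t^{-3/2})$. On $\{x^-=0,\ |y|\le C\}$, both $q-2$ and $\theta$ are $O(1/t)$. Hence $\bar u=-2\beta\sigma^{-1/2}+O(1/t)$ there, for a constant $\beta$. Kirchhoff's formula gives $u_{\rm lin}\le-c\epsilon t^{-1/2}$ on the ray $x^-=y=0$ for large $t$. By \eqref{smooth}, $\beta>0$ if $\epsilon$ is small. Interpolating with \eqref{bg1}, we obtain
\begin{equation}\label{bg2}
\del_+\bar u=\beta\sigma^{-3/2}+O(t^{-7/4}),\qquad\del_y\bar u=O(t^{-3/4})\qquad(x^-=0,\ |y|\le C),
\end{equation}
together with $k$ derivatives $\sigma\del_+,\del_y$.

Let $\alpha(\sigma,y)$ be the coefficient of $\del_-V$ in $2F(\bar v,V)$ on $x^-=0$, and let $\bar\beta(\sigma,y)=\del_+\bar u|_{x^-=0}$. For $|y|\le1/2$ and small $\epsilon$, a contraction argument solves
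$$\del_\sigma n=\alpha m,\qquad\del_\sigma m=\bar\beta n,\qquad n(1,y)=0,\qquad m(\infty,y)=1 .$$
By \eqref{bg1}, $n=O(\sigma^{1/4})$ and $m-1=O(\sigma^{-1/4})$, together with their $\sigma\del_\sigma,\del_y$ derivatives. From now on $\epsilon$ is fixed.

\subsection{The approximation}
Use the variables $\tau=h\sigma$, $\rho=x^-/h$. For a datum $\Phi$, put $\Phi^h=\beta^{-1}h^{3/2}\Phi(\rho,y)$. Let $(u^h,v^h)$ be the solution of \eqref{main} which has the same Cauchy data at $t=2$ as $(\bar u,\ \bar v+m(1,y)\Phi^h)$. For small $h$ these data are smooth and supported in the unit disc. The $H^2\times H^1$ norm of the added term is at most
\begin{equation}\label{size}
C\beta^{-1}\|\del_\rho^2\Phi\|_{L^2}+o(1).
\end{equation}

\begin{proposition}\label{propApp}
Let $(U,V)$ be a regular solution of \eqref{M} with datum $\Phi$, on a strip with $\tau_1<\infty$. Suppose that $(u^h,v^h)$ is global for all small $h$. Then, as $h\to0$,
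$$\big(\beta^2h^{-1}(u^h-\bar u),\ \beta h^{-3/2}(v^h-\bar v)\big)\longrightarrow(U,V)$$
in $C^{k_0+1}$ with respect to $(\tau,\rho,y)$, on compact subsets of the interior of the strip.
\end{proposition}
\begin{proof}
We work in the slab $\{2\le t\le\tau_1/h,\ -\rho_0h\le x^-\le\rho_1h\}$. The perturbations vanish ahead of it, and inside it they are supported in $|y|\le C$. We commute with the fields
$$\Gamma'\in\{h\del_+,\ h\del_-,\ \del_y,\ x^+\del_+-x^-\del_-\}.$$
They commute with $\Box$, and their commutators with $\del_\pm,\del_y$ are constant multiples of the same derivative. Below, each $O(\cdot)$ includes up to $k$ derivatives $\Gamma'$.

\emph{The approximate solution.} The functions $U^h=\beta^{-2}hU$ and $V^h=\beta^{-1}h^{3/2}V$ satisfy
$$\Box U^h=(\del_-V^h)^2,\qquad(\Box+1)V^h=\beta\sigma^{-3/2}\del_-U^h .$$
By the energy estimates of Section \ref{sec7}, $U=O(\tau)$ and $V-\Phi=O(\tau^{1/2})$. Set
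$$U_a=U^h+n\Phi^h,\qquad V_a=V^h+(m-1)\Phi^h .$$
Then
$$\del_-U_a=O(1),\quad\del_yU_a=O(h),\quad\del_+U_a=O(h/t),\quad\del_-V_a=O(h^{1/2}),\quad V_a,\del_yV_a,\del_+V_a=O(h^{3/2}).$$
The errors of $(\bar u+U_a,\bar v+V_a)$ in \eqref{main} are
$$\aligned
r_1={}&\big[(\del_-V^h)^2-F(V_a)\big]+\big[\alpha m\,\del_-\Phi^h-2F(\bar v,V_a)\big]-\del_y^2(n\Phi^h),\\
r_2={}&(\beta\sigma^{-3/2}-\del_+\bar u)\del_-U^h+(\bar\beta-\del_+\bar u)n\,\del_-\Phi^h+(1-\del_y^2)\big((m-1)\Phi^h\big)\\
&-\del_-\bar u\,\del_+U_a+2\del_y\bar u\,\del_yU_a-Q_0(U_a,U_a).
\endaligned$$
We use \eqref{bg1} and \eqref{bg2}, together with $|x^-|\ls h\ls1/t$, $\del_-U^h=O(ht)$ and $\del_-(V_a-m\Phi^h)=O(ht^{1/2})$. This gives
$$r_1=O(ht^{-1/4}),\qquad r_2=O(ht^{-3/4}).$$

\emph{The remainder.} The functions $U'=u^h-\bar u-U_a$ and $V'=v^h-\bar v-V_a$ satisfy
$$\Box U'=F(2\bar v+2V_a+V',V')-r_1,\qquad(\Box+1)V'=Q_0(2\bar u+2U_a+U',U')-r_2 .$$
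On time slices of the slab let $\|f\|=h^{-1/2}\sum_{|I|\le k}\|\Gamma'^If\|_{L^2}$. By Sobolev's inequality, this is an algebra norm uniformly in $h$, and it controls $k-2$ derivatives $\Gamma'$ in $L^\infty$. Put
$$X(t)=\|\del U'(t)\|,\qquad Y(t)=\sup_{t'\le t}\|(V',\del V')(t')\| .$$
At $t=2$ we have $|x^\pm|\ls h$ and $\tau\sim h$. So $X(2)+Y(2)\ls h$, where the higher time derivatives are computed from the equations.

As long as $Y\le h^{1/2}$,
\begin{equation}\label{Up}
\|\Box U'\|\ls(h^{1/2}+t^{-1})Y+ht^{-1/4}.
\end{equation}
Hence $X\ls1$ and $\int\|\Box U'\|^2dt\ls h$. Now use the multiplier $\del_+U'$. Its flux through $x^-=$ const is $|\del_+U'|^2$, and through a time slice it is $|\del_+U'|^2+|\del_yU'|^2$. Since the slab has thickness $O(h)$,
$$h^{-1}\int\|\del_+U'\|^2dt+\sup_t\|\del_yU'\|^2\ls X(2)^2+h\int\|\Box U'\|^2dt\ls h^2 .$$
In particular $\int\|\del_+U'\|dt\ls h$ and $\|\del_yU'\|\ls h$.

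It follows that every term of $(\Box+1)V'$ other than $\del_+\bar u\,\del_-U'$ has time-integrated norm $O(h^{3/4})$. The energy estimates and \eqref{Up} then give
$$Y(t)\ls h^{3/4}+\int_2^tt'^{-3/2}X\,dt'\ls h^{3/4}+\int_2^tt'^{-1/2}(h^{1/2}+t'^{-1})Y\,dt'.$$
The last kernel has bounded integral on $[2,\tau_1/h]$. So $Y\ls h^{3/4}$, which closes the bootstrap, and then $X\ls h^{1/4}$ by \eqref{Up}.

Integration in $x^-$ gives $|\Gamma'^IU'|\ls h^{5/4}$ and $|\Gamma'^IV'|\ls h^{7/4}$ for $|I|\le k-2$. Where $\tau$ is bounded below, the $\Gamma'$ control $\del_\tau,\del_\rho,\del_y$. The convergence follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Suppose that all smooth data in the unit disc with $H^2\times H^1$ norm at most $\vep$ have global smooth solutions. Fix $\epsilon$ so that the background data have norm at most $\vep/2$. This fixes $\beta$. Take $\Phi^{(1)},\Phi^{(2)}$ from Proposition \ref{propC}, with $\vep_1$ small compared with $\beta\vep$. By \eqref{size}, the corresponding solutions $(u^{(i)},v^{(i)})$ of \eqref{main} are global for all small $h$.

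Their difference $(U,V)$ satisfies
$$\Box U=F(V)+2F(v^{(1)},V),\qquad\Box V+V=2Q_0(u^{(1)},U)+Q_0(U,U).$$
Normalize it as in Proposition \ref{propApp}, and let $V^{(1)}$ be the second component of the solution of \eqref{M} with datum $\Phi^{(1)}$. By that proposition, \eqref{bg1} and \eqref{bg2}, on the image of $\Ccal$ the system becomes
$$\aligned
\Box U&=(\del_\rho V)^2+2\del_\rho V^{(1)}\del_\rho V+\cdots,\\
\Box V+V&=\tau^{-3/2}\del_\rho U+\beta^{-3}h^{1/2}Q_0(U,U)+\cdots .
\endaligned$$
The dots are terms of the types $\mathcal P$ and $\mathcal L$, whose coefficients tend to $0$ in $C^{k_0}$. On the image of $\Ccal^-$, the pair $(U,V)$ converges in $C^{k_0+1}$ to the difference of the two solutions of \eqref{M}.

Apply the boost and the zoom of Proposition \ref{propC}, which do not depend on $h$. For small $h$ we obtain a smooth solution of \eqref{ref} on $\Ccal$ which satisfies (a) and (b), and $\mu$ is a positive multiple of $h^{1/2}$. This contradicts Proposition \ref{propB}. \qed

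\end{document}
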